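# An Optimal Parikh Theorem for Petri Nets Along Context-free Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the reachability relation of a Petri net along a context-free language (CFL) can be from a semilinear set. Along the $k$-index approximation of a CFL, the relation is contained in a semilinear set whose every point $x$ lies within distance $O(|x|^{k/(k+1)})$ of the relation. This exponent is optimal for every $k$. The optimal exponent is $1/2$ for plain Petri nets, and $(h+1)/(h+2)$ for nets with $h$ levels of weak inhibitor arcs. Hence the index hierarchy and the inhibitor hierarchy are strict already for sets of vectors, even when auxiliary places and projections are free. Finally, we show that for every net and every CFL, some finite-index approximation captures the whole reachability relation up to an error of this form.

## 1 Introduction

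A recursive program that increments and decrements nonnegative counters can be modelled as a Petri net whose firing sequences are restricted to a CFL. Atig and Ganty [1] proposed to analyse it through $k$-index approximations, which keep the derivations that never hold more than $k$ variables. They proved that reachability along such approximations is interreducible with reachability in Reinhardt's nets with weak inhibitor arcs [11].

The decision problems are now much better understood. Reachability with weak inhibitor arcs is Ackermann-complete [5], and reachability along arbitrary CFLs is decidable [6]. These results leave two questions about the approximations themselves. How much of the behaviour does a finite index capture? And does a higher index, or even one zero test, yield any set of vectors that a larger plain net cannot produce?

If counters may become negative, Parikh's theorem answers both questions: the effects of a CFL form a semilinear set [10], and a finite index produces all of them [3]. For Petri nets both statements fail. Consider $X\to uXXv\mid g$, where $u$ takes a token and $v$ returns it. With $n$ tokens one can fire $g$ up to $2^n$ times, but only polynomially often at any fixed index.

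Our contribution is to restore both statements up to a sublinear error, and to determine that error exactly at each index. At index $k$ the reachability relation is semilinear up to distance $|x|^{k/(k+1)}$, and no smaller exponent is possible. The exponent does not depend on the number of places, and it survives projections and intersections. It therefore separates all levels of both hierarchies. To our knowledge, even the sets definable with one zero test had not been separated from those definable with none. For an arbitrary CFL, we prove that some finite index is complete up to such an error. The main tool is a theorem saying that iterating a monotone relation changes its exponent from $\theta$ to at most $1/(2-\theta)$.

Let us mention the closest earlier work. Leroux [8] proved that Petri net reachability relations are almost semilinear. Our filled linear sets are a quantitative form of the asymptotic overapproximations of Guttenberg, Czerwiński and Lasota [5], who also treat zero tests by iterating monotone relations. Their thresholds are bounded by fast-growing functions, whereas ours are sublinear for each fixed system. Pumping counters up and down around a run comes from the classical reachability proofs [7]. Our removal of terminal strongly connected components is akin to the attractor construction of Bizière, Leroux and Sutre [2]. Concerning growth rates, unbounded sublinear functions are not weakly computable along CFLs [9], and polynomial counter bounds in strongly connected vector addition systems with states have integer degree when no target is imposed [12].

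## 2 Preliminaries

### 2.1 Finite-index approximation of context-free languages

Productions may have arbitrary right-hand sides. For a variable $X$ of a context-free grammar, $L(X)$ is its language. The subset $L^{(k)}(X)$ consists of the words with a derivation in which every sentential form has at most $k$ variables. Thus $L^{(0)}(X)=\emptyset$, and regular and linear languages have index 1. The following standard fact is a variant of [1, Lemma 1].

**Lemma 1.** Let $k\ge1$. Then $w\in L^{(k)}(X)$ iff there are a production $X\to u_0X_1u_1\cdots X_ru_r$ and a bijection $\tau\colon\{1,\dots,r\}\to\{0,\dots,r-1\}$ such that $w=u_0w_1u_1\cdots w_ru_r$, $r\le k$, and $w_i\in L^{(k-\tau(i))}(X_i)$ for all $i$.

*Proof.* Given a derivation, let $\tau(i)$ count the subderivations that finish after that of $X_i$. Each of them holds a variable until $X_i$ is finished. Conversely, derive the $X_i$ one at a time, in decreasing order of $\tau$. ∎

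### 2.2 Petri nets with inhibitor arcs

Consider a Petri net with $d$ places and transition set $\Sigma$. For $L\subseteq\Sigma^*$, let $\mathrm{Reach}(L)\subseteq\mathbb N^{2d}$ be the set of pairs $(x,y)$ such that some word of $L$ leads from the marking $x$ to the marking $y$. This relation is closed under adding *diagonal* vectors $(a,a)$ with $a\in\mathbb N^d$.

In a net with inhibitor arcs, each transition also has a set of places that must be empty for it to fire. The arcs are *weak* if these sets form a chain under inclusion. The number of *levels* is the number of nonempty sets in the chain.

### 2.3 The approximation problem

We write $|x|$ for the maximum norm. A *linear set* is a set $S=b+\mathbb NP\subseteq\mathbb Z^n$, given with a finite list $P$ of periods. We write $\sigma(S)$ for the sum of this list. *Semilinear sets* are finite unions of linear sets, or equivalently Presburger-definable sets [4].

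The *dimension* of a set is the least $\kappa$ such that finitely many $\kappa$-dimensional affine spaces cover it, with $\dim\emptyset=-1$. A semilinear set of dimension $\kappa\ge0$ has $\Theta(\nu^\kappa)$ points of norm at most $\nu$.

A set is *definable from* a relation $\rho$ if it equals $\{x\mid\exists y\in\rho:(x,y)\in\Psi\}$ for a semilinear $\Psi$. We consider two hierarchies, with no bound on the number of places:

* $\mathcal I_k$ contains the sets definable from some $\mathrm{Reach}(L^{(k)}(X))$.
* $\mathcal W_h$ contains the sets definable from the reachability relation of a net with at most $h$ levels of weak inhibitor arcs.

These classes include the Parikh images of the corresponding languages, since places can count transitions. Annotating variables with the budgets of Lemma 1 shows that $\mathcal I_k\subseteq\mathcal I_{k+1}$.

A semilinear set $S\supseteq E$ is a *$\theta$-envelope* of $E$ if

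1. every $x\in S$ is within distance $O((1+|x|)^\theta)$ of $E$, and
2. $S\setminus E$ has $O(\nu^{\dim S-1+\theta})$ points of norm at most $\nu$.

The constants may depend on $E$ and $S$. Our results are as follows.

**Theorem 2.** For $k\ge1$, every set in $\mathcal I_k\cup\mathcal W_{k-1}$ has a $\frac{k}{k+1}$-envelope.

**Theorem 3.** For every $k\ge1$, some set $F_k\subseteq\mathbb N^2$ in $\mathcal I_k\cap\mathcal W_{k-1}$ has no $\theta$-envelope with $\theta<\frac k{k+1}$. Hence
$$\mathcal I_1\subsetneq\mathcal I_2\subsetneq\cdots\qquad\text{and}\qquad\mathcal W_0\subsetneq\mathcal W_1\subsetneq\cdots.$$

**Theorem 4.** Let $E$ be definable from $\mathrm{Reach}(L(X))$, for any net and any context-free grammar. Let $E_k$ be defined in the same way from $\mathrm{Reach}(L^{(k)}(X))$. Then for some $k$, a $\frac k{k+1}$-envelope of $E_k$ contains $E$.

### 2.4 Filled linear sets

We prove the upper bounds through a stronger property that is stable under composition.

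**Definition 5.** Let $0\le\theta<1$. A linear set $S$ is *$\theta$-filled* by $E$ if, for some constant $C$,
$$y+t\,\sigma(S)\in E\quad\text{for all }y\in S\text{ and all integers }t\ge C(1+|y|)^\theta .$$
It is *1-filled* if it is $\theta$-filled for some $\theta<1$.

Let $\theta\in[0,1]$. An increasing sequence $(E_k)$ with union $E$ is *$\theta$-approximable* if, for every semilinear $\Phi$, the set $E\cap\Phi$ is covered by finitely many linear subsets of $\Phi$, each $\theta$-filled by some $E_k$. A single set is regarded as a constant sequence.

Increasing $\theta$ weakens these properties. If $b+\mathbb NP$ is $\theta$-filled by $E$ with $\theta<1$, then taking $t=\min_p n_p$ gives a constant $C$ with
$$\min_p n_p\ge C(1+\max_p n_p)^\theta\quad\Longrightarrow\quad b+\sum_{p\in P}n_pp\in E.\tag{1}$$

The next three lemmas are proved in the appendix. Operations on sequences are termwise.

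**Lemma 6.** Semilinear sets are 0-approximable. The $\theta$-approximable sequences are closed under union, intersection, and images and preimages by integer linear maps. Hence they are closed under positive existential definitions with semilinear constraints.

**Lemma 7.** Let $(E_k)$ be $\theta$-approximable, with union $E$. For all large $k$:

(a) $E$ is contained in a $\theta$-envelope of $E_k$. If $\theta=1$, this holds with some exponent smaller than 1 and independent of $k$.

(b) $E$ is contained in the closed convex hull of $E_k$.

**Lemma 8.** Let $A$ be a finite list of integer vectors, and let $\sigma$ be in the relative interior of $\mathrm{cone}(A)$. There are $\varepsilon,C>0$ such that the following holds for all large $t$. Every $z\in\mathbb ZA$ within distance $\varepsilon t$ of $t\sigma+\mathrm{cone}(A)$ equals $\sum_{a\in A}n_aa$ for integers $\varepsilon t\le n_a\le C(|z|+t)$.

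## 3 From monotone relations to their iteration

*Configurations* are the elements of $\mathrm{Conf}=\{1,\dots,s\}\times\mathbb N^n\subseteq\mathbb Z^{1+n}$. We identify $v\in\mathbb N^n$ with $(0,v)$. A relation $\to$ on configurations is *monotone* if $x\to y$ implies $x+v\to y+v$ for all $v\in\mathbb N^n$.

Fix an increasing sequence of monotone relations $\to_k$ with union $\to$, and an increasing sequence of sets $R_k\subseteq\mathrm{Conf}$ with union $R$. Assume that every $\to_k$-path starting in $R_k$ stays in $R_{k+1}$. In particular, $R$ is closed under $\to$. Both sequences will be constant in Section 4. Fix also $\theta\in[0,1]$, and put
$$\theta^+=\frac1{2-\theta}\ \ge\ \theta.$$

We proceed in three steps. We cut the configurations into slices, isolate the deep part of a slice, and show that the deep part is filled.

### Part 1. Slices

A *lower set* is a semilinear $D\subseteq\mathrm{Conf}$ such that $x\to y\in D$ implies $x\in D$. A *slice* is a pair $D'\subseteq D$ of lower sets. We write $Y=D\setminus D'$, and call $\kappa=\dim(R\cap Y)$ the dimension of the slice. Sets of dimension less than $\kappa$ are *small*. A statement holds for *generic* $v$ if it holds outside a small set.

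A slice with $\kappa\ge0$ is *homogeneous* if there are a $\kappa$-dimensional rational vector space $V$, a lattice $\Lambda=V\cap m\mathbb Z^{1+n}$ with $m\geq1$, and a finite set $Q$ of cosets of $\Lambda$ covering $Y$, with the three properties below. Put $\bar Y=\mathrm{Conf}\cap\bigcup Q$. An *edge* is a pair $x\to y$ with $x,y\in\bar Y$. It leads from the coset of $x$ to that of $y$, and its *effect* is $y-x$.

* **(H1)** $\dim(R\cap Y\cap q)=\kappa$ for every $q\in Q$.
* **(H2)** The edges make $Q$ strongly connected.
* **(H3)** For all $x,y\in\bigcup Q$ and generic $v\in\Lambda$, if $x+v\in Y$ then $v\in\mathbb N^n$ and $y+v\in Y$. The exceptional set may depend on $x$ and $y$.

**Lemma 9.** A slice of dimension $\kappa\ge0$ can be refined into a finite chain of slices, each homogeneous or of dimension less than $\kappa$.

*Proof.* Call a $\kappa$-dimensional vector space a *direction* if $R\cap Y$ meets one of its translates in dimension $\kappa$. There are finitely many directions, each with finitely many such translates. We argue by induction on the number of directions.

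Write $D'$, $D$ and $\mathrm{Conf}$ as Boolean combinations of *atoms*: finitely many linear inequalities, and the residue classes modulo some $m$. The lower sets that are Boolean combinations of these atoms form a finite family $\mathcal F$, closed under union and intersection. For $E\in\mathcal F$ and $v\in m\mathbb N^n$, let
$$E_v=\{x\in\mathrm{Conf}\mid x+tv\in E\text{ for all large }t\}.$$
This is a lower set by monotonicity. It belongs to $\mathcal F$, because along $v$ each atom is unchanged, eventually true, or eventually false.

Take a maximal chain in $\mathcal F$ from $D'$ to $D$. Its steps have no new directions, so we may assume that our slice is one step. For $E\in\mathcal F$, the set $D'\cup(E\cap D)$ is then $D'$ or $D$. So $Y$ is contained in $E$ or disjoint from it.

Choose a direction $V$ and let $\Lambda=V\cap m\mathbb Z^{1+n}$. Suppose that the cosets of $x$ and $y$ contain points $x_0,y_0\in Y$. For generic $v\in\Lambda$, each linear form occurring in an atom either vanishes on $V$ or exceeds a prescribed bound in absolute value at $v$. Hence $x+v$ satisfies the same atoms as $x_0+tv$ for every $t\ge1$, and likewise for $y$. If $x+v\in Y$, then $v\in\mathbb N^n$ and $x_0\in D_v\setminus D'_v$. Therefore $y_0\in D_v\setminus D'_v$, and $y+v\in Y$. This proves (H3) for all cosets that meet $Y$.

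Consider the finitely many cosets $q$ with $\dim(R\cap Y\cap q)=\kappa$. Suppose that $x\to y$ inside $Y$, with $x$ in such a coset. By (H3), $y+v\in R\cap Y$ for generic $v\in\Lambda$ with $x+v\in R\cap Y$. So $y$ is in such a coset too.

These steps define a graph on the cosets. Let $Q$ be a terminal strongly connected component. Removing $Y\cap\bigcup Q$ from $D$ leaves a lower set, and the removed slice is homogeneous. Remove the other components in the same way, in reverse topological order. What remains no longer has $V$ as a direction. ∎

Fix a homogeneous slice, and let $K$ be the set of coordinates that do not vanish on $V$. We shall use three observations.

* By (H1) and (H3), some vector of $\Lambda\cap\mathbb N^n$ is positive on $K$.
* An edge $x\to y$ can be taken, with the same effect, from every $x'$ in the coset of $x$ with $x'\ge x$ on $K$.
* By (H1) and (H3), every edge has a translate by $\Lambda\cap\mathbb N^n$ with both ends in $R\cap Y$.

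A *walk* is a sequence of edges whose consecutive cosets match. The configurations need not match.

### Part 2. The deep part of a homogeneous slice

In this part and in Lemma 12 we make two assumptions.

* **(P1)** There is a $\theta^+$-approximable sequence $\mathrm{En}_k\subseteq R_k\cap Y$, with union $\mathrm{En}$, such that every point of $R\cap Y$ is reachable from $\mathrm{En}$ inside $Y$. We call the points of $\mathrm{En}$ *entries*.
* **(P2)** For some $k$, the single relation $\to_k$ is $\theta$-approximable and has the following property. For all $q,q'\in Q$, the effect of every edge from $q$ to $q'$ is in the closed convex hull of the effects of the $\to_k$-edges from $q$ to $q'$.

**Constructing the cone of closed walks.** For each $q,q'$, cover the $\to_k$-edges from $q$ to $q'$ by linear subsets of $(\bar Y\cap q)\times(\bar Y\cap q')$ that are $\theta$-filled by $\to_k$. Call these sets *families*. The effect of a period $(p,p')$ of a family is $p'-p$.

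By Dickson's lemma, there is a finite set $\mathcal B$ of edges such that every $\to_k$-edge is a member of $\mathcal B$ with the same end cosets, plus a sum of periods of a family.

Let $H_0\subseteq\Lambda$ be the group generated by the effects of closed walks. Choose a finite set $\mathcal C$ of closed walks that contains all simple cycles over $\mathcal B$ and whose effects generate $H_0$. Let $M\subseteq V$ be the cone generated by the effects of $\mathcal C$ and of the periods of the families.

**Lemma 10.**

(a) $M$ contains the effect of every closed walk.

(b) The effects of the periods of the families belong to $H_0$.

(c) If a vector of $M$ is positive on $K'\subseteq K$, then at every coset some closed walk has an effect positive on $K'$. The same holds for negative vectors.

*Proof.* (a) By (P2), the effect of any edge is a convex combination of effects of edges of $\mathcal B$ with the same end cosets, plus a nonnegative combination of period effects. Here we use that the set of such sums is closed. Along a closed walk, the convex coefficients add up to a nonnegative circulation on $\mathcal B$, which decomposes into simple cycles.

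(b) Let a family have base $b$, period sum $\sigma$, and a period $p$. For large $t$, both $b+t\sigma$ and $b+p+t\sigma$ are edges. Close them by the same walk and subtract.

(c) For each generator $a$ of $M$ and each coset, there are closed walks at that coset with effect $ua+o(u)$ as $u\to\infty$. Indeed, either repeat a member of $\mathcal C$, or use an edge $b+up+t\sigma$ with $t=o(u)$, and add fixed connecting walks. By concatenation the same holds for every $a\in M$. ∎

Fix a closed walk as in (c) for each coset, subset $K'$ and sign for which the hypothesis holds. Call these walks *pumps*. Choose a threshold such that each pump can be run from every configuration of its coset whose $K$-coordinates all reach the threshold. Configurations of $\bar Y$ whose $K$-coordinates all reach it are *high*. The others form a small set.

Let $U^+$ be the set of points that can reach a high configuration inside $\bar Y$. Let $U^-$ be the set of points reachable from a high configuration inside $\bar Y$. Both sets are upward closed in each coset, so they are semilinear by Dickson's lemma.

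**Constructing the deep part.** For each $q\in Q$, cover $\mathrm{En}\cap U^+\cap q$ by linear subsets of $U^+\cap q$ that are $\theta^+$-filled by some $\mathrm{En}_k$. For each such set $S=b+\mathbb NP$, put
$$\Gamma=\mathrm{cone}(P)+M,\qquad H=\mathbb ZP+H_0 .$$
Call $S$ *productive* if $\Gamma$ has dimension $\kappa$ and contains a vector positive on $K$. In that case write
$$\Gamma=\{v\in V\mid\varphi_j(v)\ge0\text{ for all }j\},$$
with finitely many integer linear forms $\varphi_j$, none vanishing on $V$.

For $q'\in Q$, let $w_{q'}$ be the effect of some walk from $q$ to $q'$. Modulo $H_0$, it does not depend on the walk. Let $\pi_j(q')$ be the minimum of $\varphi_j$ over the effects of all such walks. The minimum exists: these values are integers, and closing the walks by a fixed return walk makes them nonnegative, by Lemma 10(a).

For $r\in\mathbb N$, let $B_r(S)$ consist of the points $x\in Y\cap U^-$ that satisfy, with $q'$ the coset of $x$,
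$$x-b-w_{q'}\in H\qquad\text{and}\qquad\varphi_j(x-b)\ge\pi_j(q')+r\ \text{ for all }j.\tag{2}$$
Let $B_r$ be the union of the sets $B_r(S)$ over the productive $S$. It is semilinear.

**Lemma 11.** For every $r$, the set $D\setminus B_r$ is a lower set containing $D'$, and $(R\cap Y)\setminus B_r$ is small.

*Proof.* An edge from $q'$ to $q''$ with effect $e$ satisfies $w_{q'}+e-w_{q''}\in H_0$ and $\pi_j(q'')\le\pi_j(q')+\varphi_j(e)$. So edges preserve (2), and they also preserve $U^-$. A successor in $D$ of a point of $Y$ is in $Y$, because $D'$ is a lower set. This proves the first claim.

For the second, let $x\in R\cap Y$ be reached inside $Y$ from an entry $x_0$. If $x_0\notin U^+$, then $x$ is not high. Otherwise $x_0$ lies in one of the sets $S$, and by Lemma 10(a) the point $x$ lies in one of finitely many translates of $\Gamma$. There are three cases.

* If $\dim\Gamma<\kappa$, these translates form a small set.
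* If no vector of $\Gamma$ is positive on $K$, separate $\Gamma$ from the open positive orthant on $K$. We obtain a nonzero form with nonnegative coefficients, supported on $K$ and nonpositive on $\Gamma$. So a fixed $K$-coordinate of $x$ is bounded, and these points form a small set.
* If $S$ is productive, then $x$ satisfies (2) with $r=0$. If $x\notin B_r(S)$, then either $x$ is not high, or some $\varphi_j(x)$ takes one of finitely many values. These points also form a small set. ∎

### Part 3. Filling the deep part

The exponent $\theta^+$ arises as follows. Suppose that we must travel a distance $\nu$ with a margin of about $t$ in all constraints. We use about $\nu/t$ rounds of size about $t$. Each round spends about $t^\theta$ of the margin to make its edges genuine. This is affordable when $(\nu/t)\,t^\theta$ is small compared with $t$, that is, when $t$ is large compared with $\nu^{1/(2-\theta)}$.

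**Lemma 12.** Let $S$ be productive. Let $T\subseteq B_0(S)$ be a linear set contained in one coset, with $\varphi_j(\sigma(T))>0$ for all $j$. Then $T$ is $\theta^+$-filled by some $R_k$.

*Proof.* Let $S=b+\mathbb NP$, let $b_T$ be the base of $T$, and put $\sigma=\sigma(T)$. The periods of $S$ and $T$ are nonnegative, and $\sigma$ lies in the relative interior of $\Gamma$.

**Fixed data.** Since $b\in U^+$ and $b_T\in U^-$, we can fix a path $\rho_1$ from $b$ to a high point of a coset $q_1$, and a path $\rho_2$ from a high point of a coset $q_2$ to $b_T$. Fix a walk $\lambda$ from $q_1$ to $q_2$. Let $w$ be the total effect of $\rho_1\lambda\rho_2$.

Some $v_+\in\mathrm{cone}(P)+M$ is positive on $K$. Its summand in $M$ is positive on $K\setminus\mathrm{supp}(P)$. So there is a pump at $q_1$ whose effect $\alpha$ is positive there.

Subtracting a small positive multiple of $v_+$ from $\sigma$ leaves a vector of $\Gamma$. Its summand in $M$ is negative on $K\setminus\mathrm{supp}(\sigma)$. So there is a pump at $q_2$ whose effect $\beta$ is negative there.

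Fix a *template*: a closed walk at $q_1$ that visits every coset and contains, for each family, the base of that family as a placeholder for an edge. Its effect $\omega$ belongs to $H_0$ by Lemma 10(b).

Let $A$ list the vectors of $P$, the effects of $\mathcal C$, and the effects of the periods of the families. Then $\mathrm{cone}(A)=\Gamma$ and $\mathbb ZA=H$. Take $\varepsilon\le1$ from Lemma 8 for $A$ and $\sigma$. Choose $\delta>0$ with $\delta(1+|\alpha|+|\beta|)\le\varepsilon/3$.

**Parameters.** Let $\eta<1$ be an exponent with which the families are filled, and $\eta'<1$ one with which $S$ is filled. If $\theta<1$, take $\eta=\theta$ and $\eta'=\theta^+$. We prove that $T$ is filled with exponent $\max(\eta',1/(2-\eta))$.

Let $y\in T$, $x=y+t\sigma$, and $\nu=1+|y|+t$. By choosing the constant of Definition 5 large, we may assume that
$$t,\qquad t/\nu^{\eta'},\qquad t^{2-\eta}/\nu\qquad\text{exceed any prescribed constant.}\tag{3}$$
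Put $\ell=\lfloor\delta t\rfloor$ and $J=\lceil C_1\nu/t\rceil$. The constant $C_1\geq1$ is chosen below from the fixed data alone, and the constant in (3) is chosen after it. By (3), $J/t$ is as small as we wish.

By (2), the vector $y-b-w$ belongs to $H$ and the forms $\varphi_j$ are bounded below on it, uniformly in $y$. So it is within bounded distance of $\Gamma$. Also $\sigma\in H$. Consequently
$$z=x-b-w-\ell(\alpha+\beta)-J\omega$$
belongs to $H$ and is within distance $\varepsilon t$ of $t\sigma+\Gamma$. Lemma 8 gives
$$z=\sum_{a\in A}n_aa,\qquad\varepsilon t\le n_a\le O(\nu).$$
The constants hidden in $O(\cdot)$ do not depend on $C_1$.

**The run.** By (1) and (3), the point $e=b+\sum_{p\in P}n_pp$ is an entry. From $e$ we follow, in this order:

1. the path $\rho_1$;
2. $\ell$ copies of the first pump;
3. $J$ rounds, described next;
4. the walk $\lambda$;
5. $\ell$ copies of the second pump;
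6. the path $\rho_2$.

For each item $a$ of $A$ not coming from $P$, round $i$ receives the share $\lfloor in_a/J\rfloor-\lfloor(i-1)n_a/J\rfloor$. The round follows the template. It inserts each walk of $\mathcal C$ as many times as its share. It replaces each placeholder by the base of its family plus the periods multiplied by their shares.

Every share lies between $\varepsilon t^2/(2C_1\nu)-1$ and $O(t/C_1)+1$. By (3), the lower bound exceeds any prescribed multiple of $t^\eta$. So (1) shows that all placeholders have been replaced by genuine edges. By the definition of $z$, the total effect of the six stages is $x-e$.

**The run is enabled.** The path $\rho_1$ can be run from $e\ge b$. It ends at a high point $u_0$ that is at least $\varepsilon t$ on $\mathrm{supp}(P)$. By the choice of $\alpha$ and $\delta$, the point $u_1=u_0+\ell\alpha$ is at least $\delta t/2$ on $K$. All points $u_0+i\alpha$ in between are high by convexity, so the first pump can be repeated.

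Symmetrically, $\rho_2$ leads to $x$ from a high point $u_3$ that is at least $t$ on $\mathrm{supp}(\sigma)$. The point $u_2=u_3-\ell\beta$ is at least $\delta t/2$ on $K$, and the second pump leads from $u_2$ to $u_3$.

The endpoints of the rounds stay within distance $O(1)$ of the segment from $u_1$ to $u_2$. Within a round, and along $\lambda$, all displacements and all sources of edges have norm $O(t/C_1+1)$. Choose $C_1$ so that, for large $t$, these errors total less than $\delta t/2$. Then every edge can be taken.

The entry $e$ lies in a fixed $\mathrm{En}_k$. The run uses only translates of finitely many fixed edges and of the edges that fill the families. All of these belong to one relation $\to_k$. Hence $x\in R_{k+1}$ for some $k$ independent of $y$ and $t$. ∎

**Proposition 13.** Suppose that (P1) and (P2) hold for every homogeneous slice such that $(R_k\cap D')$ is $\theta^+$-approximable. Then $(R_k)$ is $\theta^+$-approximable.

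*Proof.* We show by induction on the dimension of a slice that $\theta^+$-approximability passes from $(R_k\cap D')$ to $(R_k\cap D)$. The slice $\emptyset\subseteq\mathrm{Conf}$ then gives the result. Dimension $-1$ is trivial, and by Lemma 9 we may assume that the slice is homogeneous.

Let $\Phi$ be semilinear. Write each $B_0(S)\cap\Phi$ as a finite union of linear sets $T$, each inside one coset. Every $\varphi_j$ is nonnegative on the periods of $T$. If $\varphi_j(\sigma(T))=0$ for some $j$, then $\varphi_j$ is constant on $T$, so $T$ misses $B_r(S)$ for large $r$.

Thus, for some $r$, the sets $T$ to which Lemma 12 applies cover $B_r\cap\Phi$. They lie in $D$, so they are filled by some $R_k\cap D$. The rest of $R\cap D\cap\Phi$ lies in $D\setminus B_r$. By Lemma 11, the induction hypothesis applies to the slice $D'\subseteq D\setminus B_r$ and covers this rest. ∎

**Corollary 14.** Let $\to$ be monotone and $\theta$-approximable. The set $R$ reachable from a $\theta^+$-approximable set $I$ is $\theta^+$-approximable. So is the relation $\to^*$.

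*Proof.* Use constant sequences. Condition (P2) is immediate. For (P1), take as entries the points of $Y$ that are in $I$ or have a predecessor in $R\cap D'$, and apply Lemma 6. For the last claim, work with pairs, start from the pairs $(x,x)$, and move only the second component. ∎

## 4 From finite index and inhibitor arcs to semilinear sets

Put $\theta_k=k/(k+1)$, so that $\theta_0=0$ and $\theta_{k-1}^+=\theta_k$.

**Lemma 15.** $\mathrm{Reach}(L^{(k)}(X))$ is $\theta_k$-approximable.

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Configurations are triples $(X,x,y)$ of a variable and two markings. Productions without variables give a semilinear initial set.

Let $(X',x',y')\to(X,x,y)$ if there is a production $X\to\gamma X'\gamma'$, with $r\le k$ variables on its right-hand side, that satisfies the following condition. The variable occurrences in $\gamma\gamma'$ can be assigned the budgets $k-1,\dots,k-r+1$ and expanded within these budgets, so that $\gamma$ leads from $x$ to $x'$ and $\gamma'$ leads from $y'$ to $y$.

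This relation is monotone, since the two firing sequences can be shifted independently. It is $\theta_{k-1}$-approximable by induction and Lemma 6. By Lemma 1, the reachable triples are exactly those with $(x,y)\in\mathrm{Reach}(L^{(k)}(X))$. Apply Corollary 14. ∎

**Lemma 16.** The reachability relation of a net with $h$ levels of weak inhibitor arcs is $\theta_{h+1}$-approximable.

*Proof.* Let $\emptyset=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_h$ be the inhibitor sets. Let $\rho_j$ be the reachability relation of the transitions whose inhibitor set is contained in $Z_j$. By Corollary 14, $\rho_0$ is $\theta_1$-approximable.

For $j\ge1$, let $s_j$ be the one-step relation of the transitions with inhibitor set $Z_j$. Let $\tau_j$ be the composition $s_j\,;\rho_{j-1}$, restricted to pairs of markings that are empty on $Z_j$. As a relation on the remaining places, $\tau_j$ is monotone. Moreover
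$$\rho_j=\rho_{j-1}\ \cup\ (\rho_{j-1}\,;\tau_j^*\,;s_j\,;\rho_{j-1}).$$
By induction, Lemma 6 and Corollary 14, $\rho_j$ is $\theta_{j+1}$-approximable. ∎

Theorem 2 follows from Lemmas 15, 16, 6 and 7(a).

## 5 From optimal exponents to strict hierarchies

Fix $k\ge1$. We construct a net that turns a cost $n$ into a gain of order exactly $n^{(k+1)/k}$.

**Constructing the net.** The places are $r_j$ and $s_j$ for $1\le j\le k$. The transitions are:

* $b_j$, which adds a token to $r_j$, and $d_j$, which removes one;
* $f_j$, which moves a token from $s_j$ to $r_j$;
* $g$, which moves a token from $r_j$ to $s_j$ for all $j$ simultaneously;
* $c$, which has no effect.

The *gain* of a word is its number of letters $g$. Its *cost* is its number of letters $c,b_1,\dots,b_k$.

**Constructing the language.** As in [1], matched blocks of productions and consumptions take the place of zero tests. Let
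$$L_0=cg^*,\qquad L_j=\{b_j^n\,w\,d_j^n\mid n\in\mathbb N,\ w\in(L_{j-1}f_j^*)^*\}.$$
The language $L_1$ is linear. For $j\ge2$, the productions
$$X_j\to b_jX_jd_j\mid X_j',\qquad X_j'\to\epsilon\mid X_{j-1}X_j'',\qquad X_j''\to f_jX_j''\mid X_j'$$
generate $L_j$ with index $j$.

Let $F_k$ be the set of $(n,m)\in\mathbb N^2$ such that some word of $L_k$ with cost at most $n$ and gain at least $m$ leads from the zero marking to itself. Then $F_k\in\mathcal I_k$.

We also have $F_k\in\mathcal W_{k-1}$. Replace the matched blocks by $b_j^*$ and $d_j^*$, and store the resulting finite control in additional places. For $j<k$, end each block $d_j^*$ by testing $r_1,s_1,\dots,r_j,s_j$ for zero. These tests and the final zero marking enforce exactly the matching.

**Lemma 17.** Every $(n,m)\in F_k$ satisfies $m\le n^{(k+1)/k}$. Moreover $((k+1)\ell^k,\ell^{k+1})\in F_k$ for all $\ell\ge1$.

*Proof.* Fix a word of $L_k$ that can be fired from zero, together with its parse. We show that every $L_j$-factor of the parse satisfies $\mathrm{gain}^j\le\mathrm{cost}^{j+1}$. For $j=0$ both sides are 1.

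Let $j\ge1$ and consider a factor $b_j^nwd_j^n$. Only $b_j$ and $d_j$ change the total number of tokens in $r_j$ and $s_j$. So this total is zero before the factor and $n$ during $w$. An $L_{j-1}$-factor $w'$ of $w$ contains no $f_j$, hence $\mathrm{gain}(w')\le n$. By induction,
$$\mathrm{gain}(w')^j\le n\cdot\mathrm{gain}(w')^{j-1}\le n\cdot\mathrm{cost}(w')^j .$$
Taking roots and summing gives $\mathrm{gain}(w)\le n^{1/j}\,\mathrm{cost}(w)$. Both $n$ and $\mathrm{cost}(w)$ are at most the cost of the whole factor, which proves the claim.

For the second statement, let $w_0=cg^\ell$ and $w_j=b_j^{\ell^j}(w_{j-1}f_j^{\ell^j})^\ell d_j^{\ell^j}$. Then $w_j$ has gain $\ell^{j+1}$ and cost $(j+1)\ell^j$. In $w_k$, each copy of $w_{j-1}$ starts with $\ell^j$ tokens in $r_j$, which is exactly what it needs. So $w_k$ can be fired. ∎

*Proof of Theorem 3.* Let $S\supseteq F_k$ be semilinear. The ratio $m/n$ is unbounded on $F_k$, so some linear component of $S\cap\mathbb N^2$ has a period $(0,p)$ with $p>0$. Thus $S$ contains points $(n_0,m)$ with $n_0$ fixed and $m$ arbitrarily large.

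If such a point is within distance $\Delta$ of $F_k$, Lemma 17 gives $m-\Delta\le(n_0+\Delta)^{(k+1)/k}$. Hence $\Delta=\Omega(m^{k/(k+1)})$, which proves the first statement. With Theorem 2, it follows that $F_{k+1}\notin\mathcal I_k\cup\mathcal W_{k-1}$. ∎

## 6 From arbitrary CFLs to finite-index CFLs

We now prove Theorem 4. We may assume that all productions have the form $X\to X'X''$ or $X\to a$ with $a\in\Sigma\cup\{\epsilon\}$. Indeed, under the usual splitting of productions, derivations of bounded index correspond to derivations of bounded index in the original grammar.

Let
$$R_k=\{(X,x,y)\mid(x,y)\in\mathrm{Reach}(L^{(k)}(X))\}.$$
The terminal productions give a semilinear set of *axioms*. An *instance* of $X\to X'X''$ has premises $(X',x,y)$ and $(X'',y,z)$, and conclusion $(X,x,z)$. The *balance* of $(X,x,y)$ is $y-x$. The balance of a conclusion is the sum of the balances of its premises.

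For configurations $g,g'$, let $g\to_kg'$ in either of two cases:

* $g'-g$ is a diagonal vector;
* $g'$ is the conclusion of an instance with one premise $g$ and the other premise, called the *sibling*, in $R_k$.

This relation is monotone: shifting $g$ and $g'$ by $(a,b)$ shifts the sibling by $(a,a)$ or $(b,b)$. It is $\theta_k$-approximable by Lemmas 15 and 6. A $\to_k$-path from $R_k$ stays in $R_{k+1}$, because each sibling can be derived while only one other variable waits.

We apply Proposition 13 with $\theta=\theta^+=1$. Fix a homogeneous slice such that $(R_k\cap D')$ is 1-approximable. Note that if both premises of an instance are in $R$ and its conclusion is in $D$, then both premises are in $D$.

**Lemma 18.** Condition (P1) holds.

*Proof.* For $k\ge1$, let $\mathrm{En}_k$ consist of the axioms in $Y$ and the conclusions in $Y$ of instances with both premises in $R_{k-1}\cap D'$. This sequence is 1-approximable by Lemma 6. If a point of $R\cap Y$ is not an entry, the last instance of its derivation has a premise in $R\cap Y$. Following such premises leads to an entry. ∎

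**Lemma 19.** Condition (P2) holds.

*Proof.* Every edge can be translated so that both ends are in $R\cap Y$. Its sibling, if it has one, is then in $R\cap D$. Diagonal edges belong to every $\to_k$. For edges with a sibling in $R\cap D'$, Lemmas 6 and 7(b) provide a suitable $k$.

It remains to treat siblings in $R\cap Y$. So we may assume that some instance has its premises $g_1,g_2$ and its conclusion $g_0$ all in $R\cap Y$.

**Step 1. If $(a,b)\in\Lambda$, then $(a,a),(b,b)\in\Lambda$.**

Take a generic $v=(a,b)\in\Lambda$ with $g_1+v\in R\cap Y$. By (H3), $v\ge0$ and $g_0+v\in Y$. We have
$$g_2\ \to\ g_2+(b,b)\ \to\ g_0+v,$$
where the second step has sibling $g_1+v$. Both ends are in $Y$, so the middle point is in $Y\subseteq\bigcup Q$.

Thus the linear map $(a,b)\mapsto(b,b)\bmod V$ takes finitely many values on a $\kappa$-dimensional subset of $V$. It therefore vanishes on $V$. The argument for $(a,a)$ is symmetric. The claim follows since $\Lambda=V\cap m\mathbb Z^{1+2d}$.

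In particular, $\Lambda$ contains a diagonal vector $u$ that is positive on $K$: take $(a+b,a+b)$ for some $(a,b)\in\Lambda$ positive on $K$.

**Step 2. Substitution inside cosets.**

Take any instance, and replace its premises by configurations that differ from them by $(a,b)\in\Lambda$ and $(a',b')\in\Lambda$, respectively. Add $(a',a')+ju$ to the first new premise and $(b,b)+ju$ to the second. For large $j$ these are nonnegative diagonal vectors of $\Lambda$. The middle markings now agree, so we have an instance again. Its conclusion differs from the original one by $(a+a',b+b')+ju\in\Lambda$. The diagonal shifts preserve balances, cosets, and the words witnessing membership in $R$.

Moreover, the production and the cosets of the conclusion and of one premise determine the coset of the other premise. For example, if the conclusion changes by $(a,e)\in\Lambda$ and the first premise by $(a,b)\in\Lambda$, then the second premise changes by
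$$(b,e)=(a,e)-(a,b)+(b,b)\in\Lambda.$$

**Step 3. For some $k_1$ and every $q\in Q$, the balances of $R\cap Y\cap q$ lie in the closed convex hull of the balances of $R_{k_1}\cap q$.**

Define an auxiliary grammar whose variables are the cosets in $Q$ and whose terminals are symbols $[q']$, for cosets $q'$ of $\Lambda$. It has the following productions:

* $q\to[q]$, if $q$ contains an entry;
* $q\to a_1a_2$, for each instance with premises in $R$, conclusion in $Y\cap q$, and at least one premise in $Y$. Here, if $q_i$ is the coset of premise $i$, then $a_i=q_i$ when that premise is in $Y$, and $a_i=[q_i]$ when it is in $D'$.

By Step 2 this grammar is finite. By [3], there is $k'$ such that every word derivable from one of its variables has a permutation derivable from that variable with index at most $k'$.

The sequence $W_k=\mathrm{En}_k\cup(R_k\cap D')$ is 1-approximable. Let $W$ be its union. By Lemma 7(b), choose $k_0$ such that, for every terminal $[q']$, the balances of $W\cap q'$ lie in the closed convex hull of those of $W_{k_0}\cap q'$.

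Now let $g\in R\cap Y\cap q$. Cut a derivation of $g$ at the first entries and points of $D'$ met from the root. We obtain a derivation from $q$ in the auxiliary grammar, whose leaves carry configurations $w_1,\dots,w_l\in W$. Their balances add up to that of $g$.

Replace this derivation by one of index at most $k'$ with the same multiset of terminals. Choose any $w_i'\in W_{k_0}$ in the coset of $w_i$, and put these configurations at the corresponding leaves. Applying Step 2 from the leaves upwards gives a configuration of $R\cap q$ whose balance is the sum of those of the $w_i'$. It belongs to $R_{k_1}$ with $k_1=k'+k_0$: follow the auxiliary derivation, and derive each leaf completely as soon as it appears.

The $w_i'$ are chosen independently, and a sum of closed convex hulls is contained in the closed convex hull of the sum. This proves Step 3.

**Step 4. Conclusion.**

Consider an edge whose sibling is in $R\cap Y\cap q$ and has balance $e$. Apart from the fixed change of variable, its effect is $(0,e)$ or $(-e,0)$. By Step 2, any element of $R_{k_1}\cap q$ can replace the sibling. This gives a $\to_{k_1}$-edge between the same cosets, with the new balance in place of $e$. By Step 3, the original effect lies in the closed convex hull of the effects so obtained. ∎

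*Proof of Theorem 4.* By Lemmas 18 and 19 and Proposition 13, the sequence $(R_k)$ is 1-approximable. By Lemma 6, so is $(E_k)$. Lemma 7(a) gives $\theta<1$ such that, for all large $k$, a $\theta$-envelope of $E_k$ contains $E$. Choose $k$ with $k/(k+1)\ge\theta$. ∎

## 7 Conclusion

We have shown that Parikh's theorem holds for Petri nets along index-$k$ traces up to an error of order $|x|^{k/(k+1)}$, and that this order is optimal. Thus each additional unit of index, and each additional level of inhibitor arcs, defines sets that no number of auxiliary places can provide. On the other hand, for each net and CFL, a finite index captures the reachability relation up to a polynomially vanishing fraction of its points. Our proofs establish existence only. They give no bound, in terms of the size of the instance, on the constants or on the index in Theorem 4.

## Appendix: Missing Proofs

### A.1 Proof of Lemma 6

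A linear set is 0-filled by itself, which settles semilinear sets. Unions are immediate.

**Images.** Let $\pi$ be an integer linear map, and let $S$ be $\theta$-filled by $E$. By the standard bound on smallest solutions of integer linear systems with a fixed matrix, every $y'\in\pi(S)$ has a preimage in $S$ of norm $O(1+|y'|)$. Hence $\pi(S)$, given by the images of the periods of $S$, is $\theta$-filled by $\pi(E)$. Given $\Phi$, apply this to a cover of $E\cap\pi^{-1}(\Phi)$.

**A transfer property.** Let $S=b+\mathbb NP$ be $\theta$-filled by $E$, with $\theta<1$. Let $T$ be linear, with $\pi(T)\subseteq S$ and $\dim\pi(T)=\dim S$. We claim that $T$ is $\theta$-filled by $\pi^{-1}(E)$.

The images of the periods of $T$ lie in $\mathrm{cone}(P)$ and span the same space as $P$. So $\pi(\sigma(T))$ is in the relative interior of this cone, and
$$j\,\pi(\sigma(T))-\sigma(S)\in\mathbb NP$$
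for some integer $j\ge1$. For $y\in T$ and $u=\lfloor t/j\rfloor$, it follows that
$$\pi(y+t\sigma(T))=y'+u\,\sigma(S),\qquad y'\in S,\quad|y'|=O(1+|y|+t).$$
Since $\theta<1$, this point is in $E$ once $t\ge C(1+|y|)^\theta$ for a large enough $C$. This proves the claim.

**Preimages.** We use induction on $\dim\pi(\Phi)$. Cover $E\cap\pi(\Phi)$ by filled linear sets $S\subseteq\pi(\Phi)$. Write each $\Phi\cap\pi^{-1}(S)$ as a finite union of linear sets $T$. If $\dim\pi(T)=\dim S$, use the transfer property. Otherwise apply the induction hypothesis to $T$.

**Intersections.** We use induction on $\dim\Phi$. Cover $E\cap\Phi$ by linear sets $S\subseteq\Phi$, each filled by some $E_k$. Cover each $E'\cap S$ by linear sets $T\subseteq S$, each filled by some $E'_k$. If $\dim T=\dim S$, the transfer property shows that $T$ is filled by $E_k\cap E'_k$ for large $k$. Otherwise apply the induction hypothesis to $T$. ∎

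### A.2 Proof of Lemma 7

Cover $E$ by finitely many filled linear sets. For large $k$, all of them are filled by $E_k$ with a common exponent, which we again call $\theta<1$. Let $S=b+\mathbb NP$ be one of them, and put $\sigma=\sigma(S)$.

(a) We show that the union of the cover is an envelope. The distance bound is immediate from Definition 5.

For the counting bound, note first that $S\setminus(S+\sigma)$ has smaller dimension than $S$. Otherwise it would contain a linear set $T$ of the same dimension as $S$. As above, $j\sigma(T)-\sigma\in\mathbb NP$ for some $j$, so $T$ would meet $S+\sigma$.

For a suitable $t=O(\nu^\theta)$, every point of $S+t\sigma$ of norm at most $\nu$ is in $E_k$. The set $S\setminus(S+t\sigma)$ is the union of the $t$ translates $i\sigma+(S\setminus(S+\sigma))$ with $0\le i<t$. It therefore has $O(t\,\nu^{\dim S-1})$ points of norm at most $\nu$.

(b) For $p\in P$, the set $E_k$ contains points $b+up+t\sigma$ with $u\to\infty$ and $t=o(u)$. So $p$ is a recession direction of the closed convex hull of $E_k$. By Dickson's lemma, $E\cap S\subseteq F+\mathbb NP$ for a finite $F\subseteq E$. It suffices to take $k$ large enough that $E_k$ contains these finitely many sets $F$. ∎

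### A.3 Proof of Lemma 8

Choose $\varepsilon>0$ such that
$$\sigma-2\varepsilon\sum_{a\in A}a+u\in\mathrm{cone}(A)$$
for all $u$ in the span of $A$ with $|u|\le\varepsilon$. Then $z-2\varepsilon t\sum_aa$ belongs to $\mathrm{cone}(A)$. By Carathéodory's theorem, it is a nonnegative combination of linearly independent members of $A$, so its coefficients are $O(|z|+t)$.

Hence $z$ is a real combination of $A$ with coefficients between $2\varepsilon t$ and $O(|z|+t)$. Round them down. The remainder lies in a fixed finite subset of $\mathbb ZA$. Adding a fixed integer representation of the remainder changes each coefficient by $O(1)$, which gives the required bounds for large $t$. ∎
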